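# Vogel–Fulcher relaxation at the Onsager critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local dynamics for the square-lattice Ising model is presented whose critical slowing down is activated. It is translation invariant, obeys detailed balance, has rates of order one, and leaves the equilibrium distribution of the spins unchanged. Domain walls cannot reconnect, and a domain can dissolve only from a flat top. We prove that the magnetization of a correlation volume relaxes on a time $\tau$ with $c/\epsilon\le\ln\tau\le C\ln^4(1/\epsilon)/\epsilon$, where $\epsilon$ is the distance to the critical point on either side. This is the Vogel–Fulcher–Tammann law, up to a logarithmic factor in the upper bound. The relaxation is non-exponential, and at the critical point the dynamic exponent is infinite.

***Introduction.*** The relaxation time of a fragile glass former grows far faster than any measured static length. It is commonly fitted by the Vogel–Fulcher–Tammann (VFT) law, $\ln\tau\propto1/(T-T_0)$ [1]. At an ordinary critical point the time is only a power of the length, as has been proved for Glauber dynamics of the planar Ising model [2]. Barriers that grow as a power of the correlation length are expected in the presence of quenched disorder [3], and have been proposed for clean frustrated systems [4].

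Majumdar, Das, Kondev and Chakraborty [5] argued that kinetic constraints alone can turn an ordinary critical point into a VFT singularity. Their Landau theory has one degree of freedom and mean-field statics. Its exponentially small transition rates are an input, motivated by simulations of a coloring model with nonlocal loop updates [6].

It is not obvious that this scenario survives in an extended system with local moves. A strong local constraint tends to jam the system at a percolation threshold of its own, unrelated to the thermodynamic transition. The finite-dimensional jamming models with a VFT-like singularity [7] are of this kind, and their statics is trivial.

In this letter we realize the scenario of Ref. [5] in the two-dimensional Ising model. The barriers are derived from moves with rates of order one, critical fluctuations are treated exactly, and the singularity lies at Onsager's temperature. To our knowledge, this is the first proof of activated dynamics at a non-mean-field thermodynamic critical point with local moves and no disorder.

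***Model.*** Consider spins $\sigma_x=\pm1$ in the box $\Lambda_N=[-N,N]^2$, with plus spins outside and Gibbs distribution $\mu(\sigma)\propto\exp(\beta\sum_{\langle xy\rangle}\sigma_x\sigma_y)$. Write $\epsilon=|\beta-\beta_c|$. The correlation length is of order $1/\epsilon$ [8]. The letters $c$ and $C$ denote positive constants.

Draw each site as a unit square. The edges between unlike spins form closed curves, the *walls*. Where four such edges meet, we join them so as to cut off the two minus squares. Accordingly, the *neighbors* of a minus site are its four nearest sites, and those of a plus site are the eight sites around it. Minus paths and clusters always refer to nearest sites.

A site is *exposed* if all its neighbors in the row above have the opposite spin. A *run* is a maximal horizontal interval of equal spins, and a *cap* is a run of exposed sites. Equivalently, a wall goes up the left side of a cap, straight along its top, and down its right side.

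Each site may also carry a left mark and a right mark. A site is *left-ready* if it is exposed and the site to its left either has the opposite spin or carries a left mark. *Right-ready* is the mirror image. In a legal state, marks sit only on sites that are ready for them. The weight of a legal state is

$$\pi=\mu(\sigma)\,2^{-n_L-n_R},\tag{1}$$

where $n_L$ and $n_R$ count the left-ready and right-ready sites. This is a product of local factors. When the marks are summed along each row, every ready site offers two choices of weight $1/2$. The spins therefore have exactly the distribution $\mu$.

Moves between legal states occur at the Metropolis rate $\min(1,\pi'/\pi)$. A single mark may be added or removed. A single spin $\sigma_x$ may flip provided that:

- **(K1)** for one of the two values of $\sigma_x$, the site $x$ is both left-ready and right-ready;
- **(K2)** the minus sites among the four nearest to $x$ are joined to one another by minus paths within the eight sites around $x$.

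By (K1), $x$ lies in a cap before or after the flip. The marks serve only to let a local rule detect this. By (K2), the flip deforms one wall, or creates or destroys the wall around a single site. It never reconnects walls. The rates depend on a $5\times5$ neighborhood, and the nonzero rates are bounded below by a constant.

The order parameter is the block magnetization $\rho=\sum_{x\in\Lambda_\ell}\sigma_x$. Let $\Phi_\ell(t)$ be its equilibrium autocorrelation function in the limit $N\to\infty$, normalized so that $\Phi_\ell(0)=1$. We prove two bounds, valid for all large $\ell$ and all $\beta$ with $\epsilon\le1/\ell$. First, there are constants $c_0,\kappa>0$ such that

$$\Phi_\ell(t)\ge c_0\,t^{-\kappa/\ell}\qquad\text{for } t\ge1.\tag{2}$$

Second, for every $\theta>0$ there is a $K_\theta$ such that, once $\ell$ is large enough,

$$\Phi_\ell(t)\le\theta\qquad\text{for }\ln t\ge K_\theta\,\ell\ln^4\ell.\tag{3}$$

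We work at finite $N$, with estimates uniform in large $N$. Put $f=\rho-\langle\rho\rangle$, and let $P_t$, $\mathcal E$ and $\|\cdot\|$ be the evolution operator, the Dirichlet form and the $L^2(\pi)$ norm.

***Static estimates.*** We use the Fortuin–Kasteleyn (FK) representation, its duality, and the FKG inequality [9], together with three known facts.

- **(S1)** A rectangle of fixed shape is crossed by an open FK path with probability at least $c$, and likewise by a dual path.
- **(S2)** A site is FK-connected to distance $r$ with probability of order $r^{-1/8}$.
- **(S3)** For $\beta<\beta_c$, $\langle\sigma_0\sigma_x\rangle\le e^{-c\epsilon|x|}$ [8].

Facts (S1) and (S2) hold at scales up to any fixed multiple of $1/\epsilon$, for arbitrary boundary conditions imposed at a distance proportional to the scale. They are proved at $\beta_c$ in Ref. [10] and extended to the critical window in Ref. [11]. We need three consequences.

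First, condition on the spins outside two disjoint boxes centered at $x$ and $y$. By (S2), $|\langle\sigma_x\sigma_y\rangle|\le C|x-y|^{-1/4}$ for $x,y\in\Lambda_\ell$, whatever the spins outside $\Lambda_{2\ell}$. Hence

$$\mathbb E[\rho^2\mid\text{spins outside }\Lambda_{2\ell}]\le C\ell^{15/4}.\tag{4}$$

Second, an annulus of fixed shape and size $O(1/\epsilon)$ contains a plus circuit with probability at least $c$, whatever the spins outside it. Indeed, by (S1) it may contain an open circuit between two dual circuits, and that cluster is plus with probability $1/2$. It follows that for $r\le\ell$,

$$\mu(k\text{ disjoint pieces of wall cross }\Lambda_{4r}\setminus\Lambda_r)\le Ce^{-ck}.\tag{5}$$

To see this, note that the pieces force at least $k/2$ distinct minus clusters of the annulus $\Lambda_{3r}\setminus\Lambda_{2r}$ to cross it. Explore these clusters one at a time. Each is bordered by plus spins, so by monotonicity the conditional probability of finding another is at most $1-c$.

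Third, for every $\delta>0$ there is a $K$ such that, with $m=\lceil K\ell\ln\ell\rceil$ and $\ell$ large,

$$\mu(\text{a minus path joins }\Lambda_{2\ell+1}\text{ to the outside of }\Lambda_m)\le\delta.\tag{6}$$

If $\epsilon\le1/(K_1\ell)$ with $K_1$ large, this follows from the plus circuits in the dyadic annuli between $4\ell$ and $K_1\ell$. Suppose instead that $\epsilon>1/(K_1\ell)$.

For $\beta>\beta_c$, the path is surrounded by a wall of diameter at least $m/2$, and walls are dual-open. Applying (S3) at the dual temperature bounds the probability by $\sum_{r\ge m/2}Cr^4e^{-c\epsilon r}$, which is small for large $K$.

For $\beta<\beta_c$, symmetry implies that in infinite volume a minus path crosses a square with probability at most $1/2$. In a positively associated bond percolation with the lattice symmetries, a lower bound on crossings in the short direction gives a universal lower bound in the long direction [12]. Apply this to the dual of the set of bonds joining two minus spins. With FKG, it shows that at every scale $r$ no minus path crosses $\Lambda_{2r}\setminus\Lambda_r$, with probability at least $c$. By Simon's inequality [13], (S3) and monotone coupling, conditioning on the spins outside $\Lambda_{4r}$ changes this probability by at most $Cr^3e^{-c\epsilon r}$. Taking enough scales $r=4^jr_0$, with $r_0$ a large multiple of $\ell\ln\ell$, proves Eq. (6).

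***Persistence of order.*** To prove Eq. (2) we find a nearly conserved quantity that is correlated with $\rho$. Take $n\ge\ell$, and divide row $0$ into the segment $I=[-n,n]$ and the two parts on either side of it. Let $u=1$ if a minus cluster of the half-plane $y\ge0$ meets all three parts, and $u=0$ otherwise. This is the winning condition in the game of Y.

Flips below row $0$ do not affect $u$, and by (K2) neither do flips above it. Consider a flip in row $0$, at a site of a cap $R$. If $R$ is minus, it is a half-plane cluster by itself, and no other cluster is affected. If $R$ is plus, the flipped site joins a minus cluster that already contains the sites on both sides of $R$. In either case $u$ can change only if $R$ contains $I$. A given interval of $k$ spins is uniform with probability at most $Ce^{-ck}$, so

$$\mathcal E(u)\le Cn\,e^{-cn}.\tag{7}$$

Next let $x\in\Lambda_\ell$. Let $Y_x$ be the event that the FK cluster of $x$ does not reach the boundary and contains a connected subset of the half-plane meeting all three parts. Then

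$$\mathrm{Cov}(\sigma_x,u)\le-\tfrac12\,\mathbb P(Y_x).\tag{8}$$

To prove this, split $\langle\sigma_xu\rangle$ according to whether $x$ is FK-connected to the boundary. Given the spins, the probability of this connection is an increasing function with mean $\langle\sigma_x\rangle$, whereas $u$ is decreasing. By FKG the connected part is at most $\langle\sigma_x\rangle\langle u\rangle$. In the other part, averaging over the sign of the cluster of $x$ gives a nonpositive result, again because $u$ is decreasing. On $Y_x$ the result is exactly $-1/2$: a minus cluster gives $u=1$, and by planarity a plus cluster gives $u=0$.

The event $Y_x$ is guaranteed by the following FK paths:

- an open path along the strip $[-n-2\ell,n+2\ell]\times[0,\ell]$;
- three open paths across this strip, one starting from each part of row $0$;
- an open circuit in $\Lambda_{2\ell}\setminus\Lambda_\ell$, and an open path from $x$ to the outside of $\Lambda_{2\ell}$;
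- a dual circuit around all of these, at a distance of order $\ell$.

Condition on the last event and apply FKG to the others. This uses (S2) once and (S1) $O(n/\ell)$ times, so $\mathbb P(Y_x)\ge c\ell^{-1/8}e^{-Cn/\ell}$. Summing Eq. (8) over $x$ gives

$$|\langle fu\rangle|\ge c\,\ell^{15/8}e^{-Cn/\ell}.\tag{9}$$

With $n=\ell$, this and Eq. (4) show that $\|f\|$ is of order $\ell^{15/8}$.

Reversibility gives $\Phi_\ell(t)=\|P_{t/2}f\|^2/\|f\|^2$ and $\|u-P_{t/2}u\|^2\le t\,\mathcal E(u)$. Since $\|u\|\le1$,

$$\sqrt{\Phi_\ell(t)}\ \ge\ \frac{|\langle f\,P_{t/2}u\rangle|}{\|f\|}\ \ge\ c\,e^{-Cn/\ell}-\sqrt{Ctn\,e^{-cn}}.$$

Choose $n=\lceil\ell+K_2\ln t\rceil$ with $K_2$ a large constant. For large $\ell$ the second term is less than half the first, and Eq. (2) follows.

***Lowering the walls.*** The upper bound requires an efficient way to dismantle a configuration. We first ignore the marks and allow any flip at the end of a cap that satisfies (K2), together with its reverse.

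Fix a rectangle $\Lambda$ made of unit squares. Call a vertical edge of a wall a *post*. Follow the wall upward from a post until it first returns to the same row. If this piece stays in $\Lambda$, we call it an *arch* and say that its two end posts are *paired*. Pairing in a row depends only on that row and those above it.

A row is *bare* if it has no paired posts. Erasing all the paired posts of a row gives its *skeleton*. The highest segment of an arch is the top of a cap, so a row is bare if $\Lambda$ contains no cap in or above it.

The *base* of a cap is the interval of its neighbors in the row below. The cap is *removable* if the sites of the base that share its spin form at most one interval. Otherwise the gap between two such intervals is itself a cap, which the first one *bridges*.

A removable cap can be flipped entirely by allowed moves. Choose a site $z$ in it that has a like neighbor in the base, or any site if there is none. Flip the other sites starting from the two ends, and flip $z$ last. To check (K2), let $x\ne z$ be the current left end; the right end is symmetric.

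- In a minus cap, the nearest minus sites are the one to the right and possibly the one below. In the latter case the lower right site is also minus, because the like sites of the base form an interval that reaches $z$.
- In a plus cap, the sites to the left and above are joined through the corner. If the site below is minus, so is the lower left one, for the same reason.
- At $z$, a minus cap has at most one nearest minus site. In a plus cap the left, upper and right sites are joined, and a minus site below has a minus site beside it.

Removing a cap in $\Lambda$ erases two posts and reconnects nothing. All other posts keep their partners or remain unpaired, so the skeleton is unchanged.

By *lowering above row $y$* we mean removing such caps in $\Lambda$, in rows higher than $y$, until no removable one remains. This has three properties.

**(L1)** *The result does not depend on the order of removal.* Two caps in one row cannot be adjacent, since a post has only one upward continuation. If caps in consecutive rows contain neighboring sites, exposure forces the upper cap to cover the lower one and to bridge it. Thus two removable caps never contain neighboring sites, and their removals commute. Since the process terminates, the result is unique.

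**(L2)** *Every cap that remains in $\Lambda$ above row $y$ tops a chain of caps reaching down to row $y$, each bridging the next.* This holds because no such cap is removable. The signs alternate, and a minus cap overhangs the cap it bridges on both sides. The cap at height $i$ in the chain therefore extends at least $\lfloor i/2\rfloor$ beyond the lowest one on each side.

Taking $\Lambda$ larger than $\Lambda_N$, property (L2) shows that every configuration can be lowered to all plus. The dynamics is therefore irreducible.

**(L3)** *If row $y$ of a configuration is replaced by its skeleton, lowering above row $y$ turns every higher row into its skeleton.* Consider the wall leading upward from an unpaired post of row $y$ until it leaves $\Lambda$. It is not enclosed by any arch of that row, so the replacement changes no square bordering it. A changed square can touch it only at a corner where four wall edges met, and afterwards only two meet there. The post therefore remains unpaired, and the new row is bare. Pairing in higher rows is unaffected. By (L2), no cap survives above a bare row.

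***Relaxation of a block.*** We now prove Eq. (3). Fix $\delta$, and take $m$ as in Eq. (6). Let $U$ be the set of sites of $\Lambda_m$ that are neither in nor adjacent to a minus cluster reaching outside $\Lambda_m$. Let $\mathcal F$ record $U$ and the spins outside it. A *class* is a set of configurations with the same record. Within a class the spins in $U$ are unrestricted and have plus boundary conditions.

The record says little about $\rho$. Let $\psi=\mathbb E[f\mid\mathcal F]$, and let $\mathcal B$ be the event that $U$ does not contain $\Lambda_{2\ell}$. This event depends only on spins outside $\Lambda_{2\ell}$ and has probability at most $\delta$. By Eq. (4),

$$\mathbb E[\psi^2;\mathcal B]\le C\delta\ell^{15/4},\qquad \mathbb E[\psi;\mathcal B^c]=-\mathbb E[f;\mathcal B]\le C\delta\ell^{15/8}.$$

On $\mathcal B^c$, monotonicity in the domain gives $0\le\psi\le C\ell^{15/8}$. Therefore

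$$\|\psi\|\le C_1\sqrt\delta\,\|f\|,\tag{10}$$

with $C_1$ independent of $\delta$. From here on, other constants may depend on $\delta$.

It remains to show that the dynamics mixes each class. Let $y_k=-m+(k-1)D$, with $D$ chosen below, and let $J$ be the least integer with $y_J>m$. Take for $\Lambda$ the columns from $-m$ to $m$ and the rows $y_0\le y<y_J$. *Slab $k$* consists of the rows $y_k\le y<y_{k+1}$. For a configuration $W$, let $W_k$ be the result of lowering above row $y_k$. Call $W$ *shallow* if, for each $k$, all rows $y\ge y_{k+1}-1$ of $W_k$ are bare.

Typical configurations are shallow. If $W$ is not, then by (L2) some $W_k$ contains a chain of $D$ caps. Their posts are paired in $W$. The corresponding arches of $W$ are disjoint, because lowering preserves the order of the surviving posts along each wall.

Let $x$ be a site of the lowest cap. Each arch from the upper half of the chain crosses the vertical line through $x$ at some height $h\ge D/2$ above $x$. One of its end posts is at distance at least $h/10$ from the crossing point. For $h\ge2D$ this follows from the vertical separation, and for $h<2D$ from the overhang in (L2).

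Cover this part of the line by $O(\ln\ell)$ boxes, of radius $r=\min(h/100,\ell)$ at height $h$. One of the surrounding annuli is then crossed by at least $cD/\ln\ell$ disjoint pieces of wall. Choose $D=\lceil K_3\ln^2\ell\rceil$ with $K_3$ large. Equation (5), summed over all positions and radii, gives

$$\mu(W\text{ is not shallow})\le\ell^{-10}.\tag{11}$$

Now let $A$ and $B$ be shallow configurations in the same class. We claim that $A_0=B_0$. Let $A^\circ=B^\circ$ be obtained by making $U$ all plus. Each cap removal involves the sites of only one minus cluster. Omitting from the lowering of $A$ all steps that involve clusters born in $U$ therefore gives a valid lowering of $A^\circ$. Those clusters have disappeared in $A_0$, because their posts are all paired and lie above slab $0$. So $A_0$ is the result of lowering $A^\circ$. The same holds for $B_0$, and (L1) proves the claim. In particular, $A$ and $B$ have the same skeleton.

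Passing from $A$ to $B$ through $A_0$ would cost a free energy proportional to the area. We instead keep most of $\Lambda$ in a typical state at all times. Give each slab a label $W\in\{A,B\}$. Slab $k$ is *intact* if it is copied from $W$, and *cut* if it is copied from $W_k$. The top row of a cut slab is a skeleton row. Slab $J$ lies outside $\Lambda$ and counts as cut. Two operations are available.

- **(O1)** If slab $k+1$ is cut and has the same label as slab $k$, then slab $k$ can be cut or restored.
- **(O2)** If slabs $k$ and $k+1$ are both cut, the label of slab $k+1$ can be changed.

When slab $k$ is cut, (L3) applied to $W_{k+1}$ transforms the cut slab $k+1$ into skeleton rows. These are the same for both labels, which gives (O2).

For (O1), note that when slab $k$ is intact the two slabs are those of $W_{k+1}$. Lowering takes them to those of $W_k$, in which slab $k$ is cut and slab $k+1$ consists of skeleton rows. Reversing (L3) then rebuilds the cut slab $k+1$. In both operations the bottom row of slab $k$ and the top row of slab $k+1$ are untouched, so the other slabs play no role.

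We combine these operations by the bisection familiar from the East model [14]. To cut or restore slab $i$ with the help of a cut slab $j>i+1$, cut the slab halfway between them, use it to act on slab $i$, and restore it. To relabel slabs $i+1,\dots,j$ when $i$ and $j$ are cut, cut the middle slab, relabel the lower half, relabel the upper half, and restore the middle slab. For $j=i+1$ these procedures are (O1) and (O2).

Starting from $A$, we cut slab $0$, relabel slabs $1,\dots,J$, and restore slab $0$. The label of slab $0$ is immaterial, since $A$ and $B$ agree there, as do $A_0$ and $B_0$. This path ends at $B$, and its length is polynomial in $\ell$.

Every configuration $Z$ on the path is close to a configuration $X$ that equals $B$ below some row and $A$ from that row upward. They differ in only $O(\ln\ell)$ slabs, hence on at most

$$M=CmD\ln\ell\le C\ell\ln^4\ell$$

sites.

We count the paths through $Z$ by the complementary encoding of Jerrum and Sinclair [15]. Let $X'$ equal $A$ below the same row and $B$ from it upward. Both $X$ and $X'$ belong to the class $\varphi$ of $A$ and $B$, and

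$$\mu(A)\mu(B)\le e^{Cm}\mu(X)\mu(X')\le e^{CM}\mu(Z)\mu(X').$$

Given $Z$, there are at most $e^{CM}$ choices for $X$ and the dividing row. These determine $\varphi$, and $X'\in\varphi$ then determines $A$ and $B$. Summing over $X'$,

$$\sum_{(A,B):\ Z\text{ on the path}}\frac{\mu(A)\mu(B)}{\mu(\varphi)}\le e^{CM}\mu(Z).$$

For a function $h$ of the spins, the mean of $\mathrm{Var}(h\mid\mathcal F)$ is half the sum of $[h(A)-h(B)]^2$ with these weights. Applying the Cauchy–Schwarz inequality along the paths, and Eq. (11) to the remaining pairs, gives

$$\mathbb E\,\mathrm{Var}(h\mid\mathcal F)\le e^{CM}\mathcal D(h)+C\ell^{-10}\max h^2.\tag{12}$$

Here $\mathcal D(h)=\sum_\sigma\mu(\sigma)\sum_x[h(\sigma^x)-h(\sigma)]^2$, where $\sigma^x$ is $\sigma$ with $x$ flipped, and $x$ runs over the ends of caps in $\Lambda$ that satisfy (K2).

We now restore the marks. Let $g$ be a function of the full state, and put $h=\mathbb E[g\mid\sigma]$. Given the spins, the left marks on a run form an initial segment whose length has a truncated geometric distribution. This length changes by $\pm1$ at rates of at least $1/2$, so its spectral gap is at least $c$. The same holds for right marks, and all these chains are independent. Hence $\mathbb E\,\mathrm{Var}(g\mid\sigma)\le C\mathcal E(g)$.

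For a flip appearing in $\mathcal D$, let $G$ be the event that a chain of marks covers the cap from its far end up to, but not including, $x$, with no other mark on the cap or within distance $2$ of $x$. This event has probability at least $e^{-Cm}$ given either $\sigma$ or $\sigma^x$. On $G$ the flip is allowed, and the marks have the same conditional law before and after it. Inserting $\mathbb E[g\mid\sigma,G]$ and $\mathbb E[g\mid\sigma^x,G]$ between $h(\sigma)$ and $h(\sigma^x)$,

$$[h(\sigma^x)-h(\sigma)]^2\le e^{Cm}\big[\mathrm{Var}(g\mid\sigma)+\mathrm{Var}(g\mid\sigma^x)\big]+3\,\mathbb E[(\nabla_xg)^2\mid\sigma,G],$$

where $\nabla_xg$ is the change of $g$ under the flip. Summing gives

$$\mathcal D(h)\le e^{Cm}\mathcal E(g).\tag{13}$$

Finally take $g=P_tf$. Then $\mathcal E(g)\le\|f\|^2/t$, $\|h\|\le\|f\|$ and $\max|h|\le C\ell^2$. Also,

$$\langle f\,P_tf\rangle=\langle fh\rangle\le\|\psi\|\,\|f\|+\|f\|\sqrt{\mathbb E\,\mathrm{Var}(h\mid\mathcal F)}.$$

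Equations (10), (12) and (13) yield

$$\Phi_\ell(t)\le C_1\sqrt\delta+\sqrt{e^{CM}/t+C\ell^{-6}}.$$

Choosing $\delta$ small proves Eq. (3).

The same argument works at fixed $\ell$ with $m\to\infty$ and $D=3m$. Every configuration is then shallow by (L2), and the probability in Eq. (6) tends to zero. Thus $\Phi_\ell(t)\to0$ as $t\to\infty$: the order parameter does relax in the infinite system.

***Scaling at the critical point.*** Fix a threshold $\theta<c_0$, and let $\tau$ be the time at which $\Phi_\ell$ falls to $\theta$. For $\epsilon=0$, Eqs. (2) and (3) hold for every large $\ell$ and give

$$c\,\ell\le\ln\tau\le C\,\ell\ln^4\ell.$$

The dynamic exponent is infinite, and the barrier exponent is exactly one. Blocks that have relaxed by time $t$ have size $(\ln t)^{1+o(1)}$. This is a spatial counterpart of the logarithmic spreading of the order parameter found in Ref. [5].

***Scaling for $\epsilon\ne0$.*** Away from the critical point we take the block to be a correlation volume, $\ell=\lfloor1/\epsilon\rfloor$. On both sides of the transition,

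$$\exp\left(\frac{c}{|T-T_c|}\right)\le\tau\le\exp\left(\frac{C\ln^4|T-T_c|}{|T-T_c|}\right).\tag{14}$$

The lower bound is the VFT law with $T_0=T_c$, and the upper bound shows that its exponent is exact. We have not determined whether the logarithmic factor can be removed.

Equation (2) also gives $\Phi_\ell(t)\ge c_0t^{-C\epsilon}$ at all times $t\ge1$. The decay is therefore slower than any stretched exponential. The relaxation spectrum has no gap, and for small $\epsilon$ the time integral of $\Phi_\ell$ diverges. Power laws with an exponent that vanishes linearly at the transition are characteristic of the trap model [16]. Here the traps are the system's own domains.

***Microscopic mechanism.*** Reference [5] attributes slow dynamics to transitions that can start from only a small fraction of the microstates. Equation (7) is a proof of this picture for the present model. A domain spanning a distance $n$ can be dismantled only through a state in which its wall is flat over that distance, and such states have weight $e^{-cn}$. Because walls never reconnect, a large domain cannot be cut into small ones. Because every domain can nevertheless be lowered away, the constraint has no jamming threshold of its own. The size of the slow domains, and hence the barrier, is set by the Ising correlation length.

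Barriers proportional to the length of a flat layer were identified by Shore, Holzer and Sethna in the coarsening of a frustrated three-dimensional magnet [17]. Moves that preserve the topology of loops are known from quantum loop gases [18]. Our rule combines these two ideas in an equilibrium critical state.

Other clean models separate the glassy and the thermodynamic singularities. Interacting kinetically constrained models were analyzed rigorously at weak coupling in Ref. [19]. Plaquette models are slow because of a zero-temperature fixed point, even when they also have a ferromagnetic transition [20], and the super-Arrhenius divergence recently proved for the triangular plaquette model occurs at $T=0$ [21].

The constraint used here is designed rather than derived from a molecular interaction, and the transition remains the continuous Ising transition. What Eq. (14) establishes is that neither disorder nor an unusual static fixed point is needed for a VFT singularity at a critical point. The same Gibbs state relaxes in polynomial time under one local dynamics and in activated time under another.
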